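\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vol}{\mathrm{v}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
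\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\m}{\mathbf m}
\newcommand{\balpha}{\bm\alpha}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Compactified Imaginary Toda Theory in the Optimal Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compactified imaginary Toda theory was constructed by Yao for $\gamma^2<1$, the range in which imaginary multiplicative chaos exists. We show that for every simple Lie algebra and every rational $\gamma^2<2$ its correlation functions exist without further counterterms, are conformally covariant, and satisfy Segal's gluing axioms. In rank at least two the bound $2$ is optimal. We also find the optimal domain of electric charges. The boundary amplitudes are square integrable for $\gamma^2<3/2$; from $3/2$ on this fails, and they are glued as generalized states. In type $A$ we evaluate the semidegenerate structure constant, including its sign, with magnetic charges at all three points.
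\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Toda conformal field theory}
Toda theories are the analogues of Liouville theory attached to a simple Lie algebra $\mathfrak g$ of rank $r$. For real coupling they were constructed probabilistically in \cite{CRV}. Their semidegenerate structure constants in type $A$ were predicted by Fateev and Litvinov \cite{FL}, and for imaginary coupling by Dupic, Estienne and Ikhlef \cite{DEI}. The imaginary theories are expected to describe critical loop and web models.

Guillarmou, Kupiainen and Rhodes \cite{GKR} constructed the imaginary theory of rank one with a circle-valued field. Their parameter is $\beta^2=2\gamma^2$, and their construction requires $\beta^2<2$. They single out the extension to $\beta^2<4$ as an important problem, and expect it to need additional renormalization. The later works \cite{XX1,XX2} also assume $\beta^2<2$. Yao \cite{Yao} carried the construction over to every $\mathfrak g$ in the corresponding range $\gamma^2<1$.

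\subsection{Compactified imaginary Toda CFT beyond the chaos regime}
Let $e_1,\dots,e_r$ be the simple roots of $\mathfrak g$ in the Euclidean space $\mathfrak a$, long roots having squared length $2$. The field takes values in $\T=\mathfrak a/2\pi\Lambda$, where $\Lambda=R\bigoplus_i\Z\omega_i^\vee$. The formal action is
$$
\frac1{4\pi}\int_\Sigma\Big(|\d\Phi|_g^2+\ii K_g\la Q,\Phi\ra+4\pi\sum_{i=1}^r\mu_ie^{\ii\gamma\la e_i,\Phi\ra}\Big)\d\vol_g,
\qquad Q=\gamma\rho-\frac2\gamma\rho^\vee ,
$$
with $\gamma>0$ and $\mu_i\in\C$. Throughout we assume
\begin{equation}\label{eq:compat}
\gamma R\in\N,\qquad Q\in\Lambda^*.
\end{equation}
As in \cite{GKR}, such a radius $R$ exists exactly when $\gamma^2$ is rational. Theorem 1.1 of \cite{Yao} assumes $\gamma^2<1$, $R=1/\gamma$, and electric charges in $Q+\mathcal C_+$, where $\mathcal C_+$ is the open Weyl chamber. We use the larger domain
$$
\mathcal C_\gamma=\{u\in\mathfrak a:\ \la u,\beta^\vee\ra>-\gamma\ \text{ for every positive root }\beta\}\supset\overline{\mathcal C_+}.
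$$
The \emph{screening numbers} $s_i\in\N_0$ of a correlation function are defined, when they exist, by
\begin{equation}\label{eq:neutral}
\chi(\Sigma)Q-\sum_j\alpha_j=\gamma\sigma,\qquad\sigma=\sum_{i=1}^rs_ie_i,\qquad N=\sum_{i=1}^rs_i .
\end{equation}
For a pair $\ba=(a|a')$ with $a-a'\in\Z$ put $l(\ba)=\Gamma(a)/\Gamma(1-a')$. A scalar $t$ stands for $(t|t)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:compat} and $\gamma^2<2$. Let $(\Sigma,g)$ be a closed Riemann surface with distinct points $z_1,\dots,z_n$ and unit tangent vectors $v_j$ at $z_j$. Let $\alpha_j\in\Lambda^*$ and $m_j\in\Lambda$ satisfy $\alpha_j-Q\in\mathcal C_\gamma$ and $\sum_jm_j=0$.
\begin{enumerate}
\item[\textup{(i)}] The regularized correlation functions converge. The limit $\la V^g_{(\balpha,\m)}(\mathbf v)\ra_{\Sigma,g}$ does not depend on the cohomology basis, its representatives, or the defect graph.
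\item[\textup{(ii)}] The limit is covariant under diffeomorphisms, Weyl scalings and rotations of the $v_j$. The central charge is $r-6|Q|^2$, the conformal weights are $\Delta_{(\alpha,m)}=\la\frac\alpha2,\frac\alpha2-Q\ra+\frac14|m|^2$, and the spins are $\la\alpha-Q,m\ra$.
\item[\textup{(iii)}] Segal's gluing axioms hold. For $\gamma^2<3/2$ the amplitudes lie in tensor powers of the boundary Hilbert space $\cH$ and are glued by integration over the boundary field. For all $\gamma^2<2$ they are generalized states, and the sum over intermediate states is Abel summable to the glued amplitude \textup(Proposition \ref{prop:glue}\textup).
\item[\textup{(iv)}] On the sphere with the metric $g_0=\max(|z|,1)^{-4}|\d z|^2$, under \eqref{eq:neutral}, the structure constant is
\begin{equation}\label{eq:C}
C_{\gamma,\bm\mu}(\balpha,\m)=(-1)^{\la\alpha_2+\gamma\sigma,m_1\ra+\la\alpha_3,m_3\ra}\Vol(\T)
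\Big(\frac{\vol_{g_0}(\hat\C)}{\det'\Delta_{g_0}}\Big)^{\frac r2}\prod_{i=1}^r(-\pi\mu_i)^{s_i}\,\J_\bs ,
\end{equation}
where $\J_\bs$ is the absolutely convergent integral \eqref{eq:DF}. Suppose that $\mathfrak g=\mathfrak{sl}_{r+1}$ and $\alpha_1,m_1\in\R\omega_r$. Put $\theta=\gamma^2/2$, $e_{ik}=e_i+\dots+e_k$ and $n_i=s_i-s_{i-1}$, with $s_0=0$. Then all $n_i\ge0$ and
\begin{equation}\label{eq:product}
\J_\bs=\frac{\prod_{j=1}^{s_r}l(\bp_1(e_r)+j\theta)}{l(\theta)^N}
\prod_{i=1}^r\prod_{j=1}^{n_i}\Big[l(j\theta)\prod_{k=i}^rl(\bp_2(e_{ik})+j\theta)\,l(\bp_3^*(e_{ik})+j\theta)\Big].
\end{equation}
Here $\bp_j(\beta)=\frac\gamma2\big(\la\alpha_j-Q+m_j,\beta\ra\,\big|\,\la\alpha_j-Q-m_j,\beta\ra\big)$ and $(a|a')^*=(a'|a)$.
\end{enumerate}
For $\mathfrak g=\mathfrak{sl}_2$, assertions \textup{(i)}, \textup{(ii)} and \textup{(iv)} hold for every rational $\gamma^2>0$.
\end{theorem}

For $\mathfrak{sl}_3$, the hypotheses of \cite{Yao} force $2/\gamma^2\in\{3,4,\dots\}$, so that the central charge is at most $-30$. Theorem \ref{thm:main} reaches every value $2-24(p-q)^2/pq$ with integers $0<p<q$. This includes the three-state Potts value $4/5$, at $\gamma^2=8/5$. None of the three thresholds in the theorem can be improved.

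\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:compat} and that all $\mu_i\neq0$.
\begin{enumerate}
\item[\textup{(a)}] If $r\ge2$ and $\gamma^2\ge2$, every regularized correlation function on the sphere with $\m=0$ and all $s_i\ge1$ diverges.
\item[\textup{(b)}] If $\gamma^2<2$, $\alpha\in\Lambda^*$ and $\alpha-Q\notin\mathcal C_\gamma$, then some regularized correlation function on the sphere, with one charge $\alpha$ and all others in $Q+\mathcal C_\gamma$, diverges.
\item[\textup{(c)}] If $\gamma^2\ge3/2$, the $\cH$-norm of the regularized amplitude of the disk tends to infinity.
\end{enumerate}
\end{theorem}

Past the first two thresholds, analytic regularization still produces covariant correlation functions. This holds for all rational $\gamma^2$ outside a discrete set and all non-resonant charges (Theorem \ref{thm:beyond}).

\begin{remark}[On the proofs]\
\begin{enumerate}
\item The free theory ($\bm\mu=0$), with its topological sectors, curvature term and gluing rule, is taken from \cite{GKR,Yao}. Section \ref{sec:free} lists what we use. Those papers also observe that the zero mode reduces correlation functions on the sphere to a single Coulomb integral. We make this reduction before removing the cut-off, so that no chaos is needed.
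\item The main new estimate is Proposition \ref{prop:onsager}. It refines Onsager's inequality, whose nearest-neighbour form \cite{GP,JSW} is integrable only for $\gamma^2<1$. The gain comes from the fact that a sum of simple roots is never zero. Bounding an energy from below on disjoint circles is an idea from Ginzburg--Landau theory \cite{Jer,San}. For cluster criteria of integrability with a fixed number of particles, see \cite{AS,Sus}.
\item In \cite{Yao} the square of the structure constant is computed for $m_1=0$. We use the same recursion, due to \cite{FL}, and keep track of its signs and its domain of absolute convergence. For $r=1$, formula \eqref{eq:product} is due to Neretin \cite{Ner}. Its real counterpart is the $A_r$ Selberg integral \cite{TV,War}.
\end{enumerate}
\end{remark}

\subsection{Future directions}
We do not prove gluing for $\gamma^2\ge2$, and we say nothing about the resonant parameters excluded from Theorem \ref{thm:beyond}. It would also be natural to extend the Virasoro structure of \cite{XX2} to the generalized states of Section \ref{sec:segal}.

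\medskip
\paragraph{\textbf{Organization of the paper.}}
Section \ref{sec:prelim} contains two inequalities on roots and the facts we need about the free field. Section \ref{sec:onsager} proves the electrostatic estimate. Correlation functions are constructed in Section \ref{sec:corr} and specialized to the sphere in Section \ref{sec:sphere}. Section \ref{sec:segal} treats amplitudes and gluing. The appendix proves \eqref{eq:product}.

\section{Preliminary background and notations}\label{sec:prelim}
\subsection{Lie-theoretic conventions}
We write $\omega_i$ and $\omega_i^\vee$ for the fundamental weights and coweights, $\rho$ and $\rho^\vee$ for their sums, and $\beta^\vee=2\beta/|\beta|^2$. Let $\mathcal Q_+=\bigoplus_i\N_0e_i$ and $\hgt\beta=\la\rho^\vee,\beta\ra$. The vectors $\gamma e_i$ are called \emph{screening charges}. For a finite family $A=(q_a)$ in $\mathfrak a$, and for $\alpha\in\mathfrak a$ and $\beta\in\mathcal Q_+$, set
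$$
\Xi(A)=\sum_{a<b}\la q_a,q_b\ra=\frac12\Big|\sum_aq_a\Big|^2-\frac12\sum_a|q_a|^2,\qquad
\delta_\alpha(\beta)=\gamma\la\alpha-Q,\beta\ra+\frac{\gamma^2}2|\beta|^2 .
$$
We have $\gamma\la Q,e_i\ra=\frac{\gamma^2}2|e_i|^2-2$. Hence $\Delta_{(\gamma e_i,0)}=1$, and a family $A$ of screening charges with sum $\gamma\beta$ satisfies
\begin{equation}\label{eq:degree}
\Xi(A\cup\{\alpha\})+2|A|=\delta_\alpha(\beta).
\end{equation}
The condition $\alpha-Q\in\mathcal C_\gamma$ says that $\delta_\alpha(\beta)>0$ for every positive root $\beta$.

\begin{lemma}\label{lem:roots}
Every non-empty family $A$ of screening charges satisfies $\Xi(A)\ge-\gamma^2(|A|-1)$. If $\alpha-Q\in\mathcal C_\gamma$, there is $\kappa<2$ such that $\Xi(A\cup\{\alpha\})\ge-\kappa|A|$ for all such $A$.
\end{lemma}
\begin{proof}
Let $\gamma\beta$ be the sum of $A$. Write $\beta=\beta_1+\dots+\beta_k$ with as few positive roots as possible. Two positive roots with negative scalar product add up to a root. Thus all $\la\beta_i,\beta_j\ra\ge0$, and $|\beta|^2\ge\sum_j|\beta_j|^2$.

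The root $\beta_1$ lies in the subsystem generated by the simple roots occurring in $A$, so it has the same length as one of them. Hence $|\gamma\beta|^2\ge|q_a|^2$ for some member $q_a$ of $A$. The other members have $|q_b|^2\le2\gamma^2$, which gives the first claim.

For the second, choose $\epsilon>0$ such that $\delta_\alpha\ge\epsilon\hgt$ on positive roots. Then $\delta_\alpha(\beta)\ge\sum_j\delta_\alpha(\beta_j)\ge\epsilon|A|$, and \eqref{eq:degree} gives the claim with $\kappa=2-\epsilon$.
\end{proof}

\subsection{The free compactified field}\label{sec:free}
We follow the conventions of \cite{Yao}. The Laplacian $\Delta_g$ is non-negative, $\int K_g\d\vol_g=4\pi\chi$, and $G_g$ is the kernel of $2\pi\Delta_g^{-1}$ on functions of mean zero. Boundary circles are parametrized, and metrics are admissible, that is, flat cylinders of circumference $2\pi$ near the boundary.

Let $S$ be a closed surface with magnetic charges. The free amplitude of a bounded measurable functional $F$ of the $\T$-valued field is
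$$
\A^0_S(F)=\sum_\lambda w_\lambda\int_\T\mathbb E\big[F(c+X_g+I_\lambda)\big]\d c,\qquad
w_\lambda=\Big(\frac{\vol_g(S)}{\det'\Delta_g}\Big)^{\frac r2}e^{-\frac1{4\pi}\|\d I_\lambda\|^2_{g,0}}.
$$
Here $X_g$ is the $\mathfrak a$-valued Gaussian free field with covariance $G_g$. The $I_\lambda$ are the harmonic maps $S\setminus\{z_j\}\to\T$, modulo constants, such that $I_\lambda-m_j\arg(z-z_j)$ is smooth at each $z_j$. They are indexed by a lattice, on which the renormalized Dirichlet energy $\|\d I_\lambda\|_{g,0}^2$ grows quadratically.

If $S$ has $b$ boundary circles, then $\A^0_S(F)\in\cH^{\otimes b}$ is the free amplitude of \cite[Section 6.5]{Yao}. The space $\cH=L^2(\mu_0)$ consists of functions of the zero mode, the winding and the Gaussian modes of a boundary field. Finally, let $\K_S(\Phi)=\exp(-\frac\ii{4\pi}\la QK_g,\Phi\ra_g^{\mathrm{reg}})$ be the regularized curvature factor.

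We use the following facts, proved in rank one in \cite{GKR}. They do not involve the potential, so that $\gamma$ enters their statements in \cite{Yao} only as the scale $1/R$ of $\Lambda$ and through $Q\in\Lambda^*$.
\begin{itemize}
\item[(F1)] \cite[Sections 4.1 and 6.3]{Yao}. The factor $\K_S$ has modulus one and does not depend on the cuts used to define it. It is invariant under diffeomorphisms and multiplicative under gluing. For single-valued $h$,
\begin{equation}\label{eq:shift}
\K_S(\Phi+h)=\K_S(\Phi)\,e^{\ii\int\la f,h\ra\d\vol_g},\qquad f=-\tfrac1{4\pi}K_gQ .
\end{equation}
\item[(F2)] \cite[Section 2.3, Lemmas 2.7, 4.3, 4.10, Corollary 4.17]{Yao}. Let $S$ be closed and $L(\phi)=\int(|\d\phi|_g^2+2K_g\phi)\d\vol_g$. Replacing $g$ by $e^\phi g$ leaves $\K_S(I_\lambda)$ unchanged and multiplies $w_\lambda$ by $\exp(\frac r{96\pi}L(\phi)-\frac14\sum_j|m_j|^2\phi(z_j))$. Rotating $v_j$ by $\vartheta$ multiplies $\K_S(I_\lambda)$ by $e^{-\ii\la Q,m_j\ra\vartheta}$.
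\item[(F3)] \cite[Proposition 6.15, Lemma 6.16]{Yao}. Let $S^\#$ be obtained by gluing an outgoing circle of $S$ to an incoming one, where $S$ may be a disjoint union of two surfaces. Then
$$\A^0_{S^\#}(F)=C_r\int\A^0_S(F)(\cdot,\varphi,\varphi)\,\d\mu_0(\varphi),$$
with $C_r=2^{r/2}$ if $S^\#$ is closed and $C_r=(\sqrt2\pi)^{-r}$ otherwise. In particular, let $\hat S$ be the double of $S$, with opposite magnetic charges on the mirror half. Then $\la\A^0_S(F),\A^0_S(F')\ra$ is a fixed positive multiple of $\A^0_{\hat S}(F\otimes\overline{F'})$.
\end{itemize}

\subsection{Regularization}
Let $\Phi_\eps(y)$ be the average of a local lift of $\Phi$ over the geodesic circle of radius $\eps$ about $y$. At $y=z_j$ we average $\Phi-m_j\vartheta$ instead, where $\vartheta$ is the polar angle measured from $-v_j$. This encodes the rule of \cite{GKR,Yao} that the electric charge reaches $z_j$ with velocity $v_j$. For $q\in\Lambda^*$ put $V_q^\eps(y)=\eps^{-|q|^2/2}e^{\ii\la q,\Phi_\eps(y)\ra}$.

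\begin{definition}
For a Borel set $U\subset S$, let $U_\eps$ be the set of its points at distance more than $2\eps$ from $\partial S$ and from the $z_j$. Set
$$
\A^\eps_S[U]=\A^0_S\Big(\K_S\prod_jV^\eps_{\alpha_j}(z_j)\exp\Big(-\sum_i\mu_i\int_{U_\eps}V^\eps_{\gamma e_i}\,\d\vol_g\Big)\Big).
$$
The regularized amplitude is $\A_S^\eps=\A^\eps_S[S]$. For closed $S$ it is the regularized correlation function.
\end{definition}

The exponent is bounded for fixed $\eps$, so we may expand:
\begin{equation}\label{eq:expand}
\begin{gathered}
\A_S^\eps[U]=\sum_{\bs\in\N_0^r}\prod_i\frac{(-\mu_i)^{s_i}}{s_i!}\int_{U_\eps^N}\Psi^\eps_\bs\,\d\vol_g^{\otimes N},\\
\Psi_\bs^\eps(\bx)=\A_S^0\Big(\K_S\prod_jV^\eps_{\alpha_j}(z_j)\prod_{i=1}^r\prod_{a=1}^{s_i}V^\eps_{\gamma e_i}(x_a^{(i)})\Big).
\end{gathered}
\end{equation}

Now let $S$ be closed, and let $\K$ be any functional of modulus one obeying the shift rule in \eqref{eq:shift} for some smooth $f:S\to\mathfrak a$. Given charges $q_a$ at points $y_a$, let $\varrho_\eps$ be the sum of $f\d\vol_g$ and of the charges $q_a$ spread uniformly over their $\eps$-circles. Put
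$$
\cE(\varrho)=\iint G_g(x,y)\la\d\varrho(x),\d\varrho(y)\ra\ge0,\qquad W_\eps=\prod_a\eps^{-|q_a|^2/2}\;e^{-\cE(\varrho_\eps)/2}.
$$
Integrating over $c$ and $X_g$ gives
\begin{equation}\label{eq:gauss}
\begin{gathered}
\A^0_S\Big(\K\prod_aV^\eps_{q_a}(y_a)\Big)=\mathbf 1_{\{\varrho_\eps(S)=0\}}\,\Theta_\eps W_\eps,\\
\Theta_\eps=\Vol(\T)\sum_\lambda w_\lambda\K(I_\lambda)\prod_ae^{\ii\la q_a,I_{\lambda,\eps}(y_a)\ra},\qquad|\Theta_\eps|\le\A^0_S(1).
\end{gathered}
\end{equation}
As $\eps\to0$, both factors converge locally uniformly on configurations of distinct points, even if each point has its own radius. We denote the limits by $\Theta$ and $W$. Thus $W=e^{-\cE(\varrho_0)/2}$, where $G_g(y,y)$ is read as the finite part $\lim_{x\to y}(G_g(x,y)+\log d_g(x,y))$. In particular, for a fixed number of points,
\begin{equation}\label{eq:asymp}
W\asymp\prod_{a<b}d_g(y_a,y_b)^{\la q_a,q_b\ra}.
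\end{equation}

\section{An electrostatic inequality}\label{sec:onsager}
Let $(S,g)$ be closed and connected. Let $\Gamma\subset S$ be a finite, possibly empty, union of disjoint simple closed geodesics with a flat collar. Consider fixed points $y_1,\dots,y_n\notin\Gamma$ and mobile points $y_{n+1},\dots,y_{n+N}$, all distinct. Choose $\ell_*\le1$ so that $10\ell_*$ is smaller than the injectivity radius, the width of the collar, and the distances from the fixed points to each other and to $\Gamma$.

Assume that $\varrho_\eps(S)=0$, that $|f|$ and all $|q_a|$ are at most $K$, and that the mobile charges satisfy $|q_a|^2\le2\gamma^2$. Given $\kappa<2$ and $0\le\eta<1$, call a configuration \emph{stable} if
\begin{equation}\label{eq:stable}
\Xi(A)\ge-\kappa(|A|-1)-\eta\mathbf 1_{\{B\cap\Gamma\ne\emptyset\}}
\end{equation}
whenever $A\neq\emptyset$ is the family of charges in an open ball $B$ of radius less than $\ell_*$.

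\begin{proposition}\label{prop:onsager}
Suppose that $\gamma^2\le\kappa<2$. There are $p>1$, $C>0$ and functions $H_N$ on $S^N$ such that $W_\eps\le H_N$ for all stable configurations and all $\eps<\ell_*$, and
$$\|H_N\|_{L^p(S^N)}\le C^{N+1}N^{\gamma^2N/2}.$$
The constants depend only on $n,K,\kappa,\eta,\ell_*$ and on bounds for the area, the curvature and the length of $\Gamma$.
\end{proposition}

\begin{proof}
Put $\ell_0=\ell_*/\sqrt{N+1}$, $d_a=\min_{b<a}d_g(y_a,y_b)$ and $h_a=d_g(y_a,\Gamma)$, an empty minimum being $+\infty$. With $t_a=\min(d_a/2,\ell_0)$, define
$$k_a=(\ell_0/t_a)^\kappa\max(1,t_a/h_a)^\eta\ge1 .$$
We shall prove that
\begin{equation}\label{eq:onsager}
W_\eps\le H_N:=C^{N+1}\,\ell_0^{-\frac12\sum_a|q_a|^2}\prod_{a>n}k_a .
\end{equation}
For $2\eps\ge\ell_0$ this follows from $\cE\ge0$, so assume $2\eps<\ell_0$.

At a scale $\ell\in(2\eps,\ell_0)$, call $a$ a \emph{leader} if $d_a>2\ell$. Leaders are more than $2\ell$ apart, and all fixed points are leaders. A leader is \emph{good} if no point lies at a distance in $[\ell/4,4\ell]$ from it, and \emph{bad} otherwise.

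\smallskip\noindent\textbf{Step 1: Bad leaders are rare.}
Reorder the points by starting anywhere and always selecting next a point farthest from those already selected. Let $r_b$ be the distance from $y_b$ to its predecessors in this order, along which $r_b$ is non-increasing. Every point is within $\ell/10$ of some $y_b$ with $r_b>\ell/10$.

Apply this to a bad leader $y_a$ and to a point at distance in $[\ell/4,4\ell]$ from it. We obtain two distinct points at distance less than $5\ell$ from each other. The later of them, say $y_b$, satisfies $\ell/10<r_b\le5\ell$ and $d_g(y_a,y_b)\le5\ell$. A ball of radius $5\ell$ contains a bounded number of leaders. Hence
\begin{equation}\label{eq:bad}
\int_{2\eps}^{\ell_0}\#\{\text{bad leaders}\}\frac{\d\ell}\ell\le C\sum_b\int_0^\infty\mathbf 1_{\{\ell/10<r_b\le5\ell\}}\frac{\d\ell}\ell\le C(N+1).
\end{equation}

\smallskip\noindent\textbf{Step 2: The energy on circles.}
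The circles $\partial B(y_a,\ell)$, with $a$ a good leader at scale $\ell$, are pairwise disjoint. Indeed, suppose that the circles of $(a,\ell)$ and $(b,\ell')$ meet, with $a\ne b$ and $\ell'\le\ell$. Then $d_g(y_a,y_b)\le2\ell$, so $d_g(y_a,y_b)<\ell/4$ because $a$ is good. This forces $\ell'>3\ell/4$. But $a$ and $b$ are both leaders at scale $\ell'$, so they are more than $2\ell'$ apart, a contradiction.

Let $u$ solve $\Delta_gu=2\pi\varrho_\eps$, so that $\cE(\varrho_\eps)=\frac1{2\pi}\int|\d u|^2\d\vol_g$. Let $B=B(y_a,\ell)$ be the ball of a good leader, $A$ its family of charges and $q_A$ their sum. Every $\eps$-circle lies inside $B$ or outside $\overline B$, so $\varrho_\eps(B)=q_A+O(\ell^2)$. The flux of $u$ through $\partial B$ is $-2\pi\varrho_\eps(B)$, and $\partial B$ has length $2\pi\ell(1+O(\ell^2))$. By the Cauchy--Schwarz inequality,
$$\frac1{2\pi}\int_{\partial B}|\d u|^2\ge\frac{|q_A|^2-C|A|^2\ell^2}\ell .$$
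At a given scale these balls are disjoint, so $\sum|A|^2\le(n+N)^2$. Since $(n+N)^2\ell_0^2\le C(N+1)$, integration in polar coordinates gives
$$\cE(\varrho_\eps)\ge\int_{2\eps}^{\ell_0}\sum_{\text{good}}|q_A|^2\,\frac{\d\ell}\ell-C(N+1).$$

\smallskip\noindent\textbf{Step 3: The pointwise bound.}
By Step 2,
$$
\log W_\eps\le C(N+1)+\frac12\sum_a|q_a|^2\log\frac1{\ell_0}+\int_{2\eps}^{\ell_0}D(\ell)\frac{\d\ell}\ell,
$$
where
$$
D(\ell)=\frac12\sum_b|q_b|^2-\frac12\sum_{\text{good}}|q_A|^2=-\sum_{\text{good}}\Xi(A)+\frac12\sum_{b\text{ uncovered}}|q_b|^2 .
$$
Here a point is uncovered if it lies in no ball of a good leader. Each such ball contains exactly $|A|-1$ non-leaders. An uncovered point is either a bad leader, or a mobile non-leader, for which $\frac12|q_b|^2\le\gamma^2\le\kappa$. By \eqref{eq:stable},
$$
D(\ell)\le\kappa\,\#\{a>n:d_a\le2\ell\}+\eta\,\#\{a>n:h_a<\ell<d_a/2\}+K^2\,\#\{\text{bad leaders}\}.
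$$
Integrating and using \eqref{eq:bad} proves \eqref{eq:onsager}.

\smallskip\noindent\textbf{Step 4: Integration.}
Choose $p>1$ with $p\kappa<2$ and $p\eta<1$. The factor $k_a$ depends only on $y_1,\dots,y_a$. Fix $y_1,\dots,y_{a-1}$ and integrate $k_a^p$ in $y_a$. The region $t_a=\ell_0$ contributes at most $C$. The region $t/2\le t_a<t$, with $t=2^{-j}\ell_0$, is covered by $n+N$ balls of radius $2t$. On each of them $\int\max(1,t/h_a)^{p\eta}\le Ct^2$. Therefore
$$\int_Sk_a^p\,\d\vol_g(y_a)\le C+C(n+N)\ell_0^2\sum_{j\ge0}2^{-j(2-p\kappa)}\le C'.$$
Integrating successively in $y_{n+N},\dots,y_{n+1}$ gives $\|\prod_{a>n}k_a\|_{L^p}\le C^N$. Finally, the power of $\ell_0$ in \eqref{eq:onsager} is at most $C^{N+1}N^{\gamma^2N/2}$.
\end{proof}

\begin{remark}\label{rem:fixedN}
For fixed $N$, an integrable majorant exists for any $0\le\kappa<2$, without the hypothesis $\gamma^2\le\kappa$. That hypothesis was used only for uncovered points. If no mutual distance lies in $[\ell/4,4\ell]$, the points split into groups of diameter less than $\ell/4$. The first point of each group is then a good leader, and no point is uncovered. The remaining scales have $\d\ell/\ell$-measure bounded in terms of $n+N$.
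\end{remark}

\section{Path integrals and correlation functions}\label{sec:corr}
In this section $\Sigma$ is closed. The points $y_a$ are the $z_j$, with charges $\alpha_j$, followed by the $x^{(i)}_a$, with charges $\gamma e_i$.

\subsection{Existence and covariance}
\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
By \eqref{eq:gauss}, the only non-zero term in \eqref{eq:expand} is the one satisfying \eqref{eq:neutral}. If there is none, the correlation function is zero. Otherwise take $\Gamma=\emptyset$. A ball of radius less than $\ell_*$ contains at most one $z_j$. By Lemma \ref{lem:roots}, there is therefore $\kappa\in[\gamma^2,2)$ for which all configurations are stable. Proposition \ref{prop:onsager} and dominated convergence give
\begin{equation}\label{eq:coulomb}
\la V^g_{(\balpha,\m)}(\mathbf v)\ra_{\Sigma,g}:=\lim_{\eps\to0}\A^\eps_\Sigma=\prod_i\frac{(-\mu_i)^{s_i}}{s_i!}\int_{\Sigma^N}\Theta\,W\,\d\vol_g^{\otimes N}.
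\end{equation}
Neither $\A^0_\Sigma$ nor $\K_\Sigma$ depends on the auxiliary choices, so the limit does not either.

If $r=1$, then $\Xi(A)\ge0$ for every family of screening charges. All configurations are then stable for some $\kappa<2$, whatever $\gamma$ is, and Remark \ref{rem:fixedN} gives \eqref{eq:coulomb}.
\end{proof}

Under the hypotheses of \cite{Yao}, the chaos has exponential moments \cite[Proposition 3.2]{Yao}. The correlation functions and amplitudes defined there may thus be expanded in $\bm\mu$, which yields the series \eqref{eq:expand} with $\eps=0$. They therefore agree with \eqref{eq:coulomb} and with the amplitudes of Section \ref{sec:segal}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Diffeomorphism invariance holds for each $\eps$. Rotating $v_j$ by $\vartheta$ adds $m_j\vartheta$ to $I_{\lambda,\eps}(z_j)$. Together with (F2), this multiplies $\Theta$ by $e^{\ii\la\alpha_j-Q,m_j\ra\vartheta}$.

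Let $g'=e^\phi g$. The Green function changes by a term $h(x)+h(y)$, which does not affect the energy of the neutral measure $\varrho_0$. In addition, each finite part gains $\phi(y_a)/2$. The measure $\varrho_0$ gains $-\frac Q{4\pi}\Delta_g\phi\,\d\vol_g$, whose potential is $-\frac12Q\phi$ up to a constant. So $\cE(\varrho_0)$ increases by
$$
\frac12\sum_a|q_a|^2\phi(y_a)-\int\phi\la Q,\d\varrho_0\ra+\frac{|Q|^2}{8\pi}\int|\d\phi|_g^2\d\vol_g
=2\sum_a\Delta_{(q_a,0)}\phi(y_a)+\frac{|Q|^2}{8\pi}L(\phi).
$$
Since $\Delta_{(\gamma e_i,0)}=1$, the factors at the screening points cancel the change of volume form. By (F2), the density $\Theta W\d\vol_g^{\otimes N}$ is multiplied by the constant
\begin{equation}\label{eq:weyl}
\exp\Big(\frac{r-6|Q|^2}{96\pi}L(\phi)-\sum_j\Delta_{(\alpha_j,m_j)}\phi(z_j)\Big).
\end{equation}
Integrating gives the Weyl anomaly formula.
\end{proof}

\subsection{Optimality}
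\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)} and \textup{(b)}]
On the sphere with $\m=0$, the factor $\Theta_\eps$ is a positive constant. By Fatou's lemma it suffices to show that $\int W=\infty$.

Let $A$ be a family of at least two of the charges, at most one of them at a marked point. Consider the configurations in which the points of $A$ are at mutual distances of order $\ell$, while all other distances are of order one. By \eqref{eq:asymp} they contribute at least $c\,\ell^{\,\Xi(A)+2(|A|-1)}$. Summing over a geometric sequence of scales shows that $\int W=\infty$ whenever this exponent is at most zero.

For (a), take a long simple root $e_i$ and a neighbour $e_j$ in the Dynkin diagram. Then $\la e_i,e_j\ra=-1$, and the exponent of $\{\gamma e_i,\gamma e_j\}$ is $2-\gamma^2\le0$.

For (b), take a positive root $\beta$ with $\delta_\alpha(\beta)\le0$. Insert $\alpha$, then $k$ charges equal to $Q$, and finally $\alpha'=(2-k)Q-\alpha-\gamma\beta$. As $\gamma^2<2$, we have $-Q\in\mathcal C_+$, so $\alpha'-Q\in\mathcal C_+$ for large $k$. Here $\sigma=\beta$. By \eqref{eq:degree}, the family formed by $\alpha$ and all the screening charges has exponent $\delta_\alpha(\beta)\le0$.
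\end{proof}

\subsection{Analytic regularization past the thresholds}
Let $\mathcal X_{\mathfrak g}$ be the set of values of $\gamma^2$ such that $\delta_0(\beta)\in2-2\N_0$ for some $\beta\in\mathcal Q_+$ with $\hgt\beta\ge2$. By \eqref{eq:degree} and Lemma \ref{lem:roots}, $\mathcal X_{\mathfrak g}\subset[2,\infty)$. Since
$$\delta_0(\beta)=2\hgt\beta+\tfrac{\gamma^2}2\big(|\beta-\rho|^2-|\rho|^2\big),$$
only the finitely many $\beta$ with $|\beta-\rho|<|\rho|$ contribute. Hence $\mathcal X_{\mathfrak g}$ is a finite union of arithmetic progressions. It is empty for $\mathfrak{sl}_2$ and equals $2\N$ for $\mathfrak{sl}_3$.

We use analytic regularization in the sense of Speer \cite{Spe}, together with the resolution of \cite{FM}, as was done for log gases in \cite{AS}. Let $\mathcal G=\sum_{a<b,\,b>n}G_g(y_a,y_b)$. For $\operatorname{Re}t$ large, let $Z(t)$ be the right-hand side of \eqref{eq:coulomb} with $e^{-2t\mathcal G}$ inserted in the integral.

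\begin{theorem}\label{thm:beyond}
Assume \eqref{eq:compat} and $\gamma^2\notin\mathcal X_{\mathfrak g}$. Let $\alpha_j\in\Lambda^*$ and $m_j\in\Lambda$ satisfy \eqref{eq:neutral} and $\sum_jm_j=0$. Suppose that for every $j$ and every non-zero $\beta\in\mathcal Q_+\cap(\sigma-\mathcal Q_+)$, at least one of the two numbers $\delta_{\alpha_j\pm m_j}(\beta)$ is not in $-2\N_0$. Then $Z$ extends meromorphically to $\C$ and is regular at $0$. The value $Z(0)$ equals the right-hand side of \eqref{eq:coulomb} whenever that integral converges absolutely, and it satisfies Theorem \ref{thm:main}\textup{(ii)}.
\end{theorem}
\begin{proof}
In a holomorphic chart, $G_g(x,y)+\log|x-y|$ is smooth, and so is $I_\lambda-m_j\arg(x-z_j)$ near $z_j$. The sum over $\lambda$ converges with all derivatives. Thus, locally on $\Sigma^N$, the integrand is a smooth function, entire in $t$, times factors attached to the colliding pairs. These are the powers $|y_a-y_b|^{\la q_a,q_b\ra+2t}$ and the phases $e^{\ii\la q_b,m_j\ra\arg(y_b-z_j)}$.

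Pull back to the fibre over $(z_1,\dots,z_n)$ of the Fulton--MacPherson space of $n+N$ points. This is a compact complex manifold, in which the collisions form a normal crossing divisor. Its components $\{u_A=0\}$ are indexed by the sets $A$ of at least two points containing at most one $z_j$. The difference $y_a-y_b$ vanishes to first order on the components with $a,b\in A$. The complex Jacobian vanishes to order $|A|-2$ on $\{u_A=0\}$. The density is therefore locally a smooth function, entire in $t$, times
$$\prod_Au_A^{\,a_A+t\binom{|A|}2-1}\,\bar u_A^{\,a'_A+t\binom{|A|}2-1}.$$
Let $\gamma\beta$ be the total screening charge of $A$. By \eqref{eq:degree}, $a_A=a'_A=\frac12\delta_0(\beta)-1$ if $A$ contains no marked point. If $A$ contains $z_j$, then $a_A=\frac12\delta_{\alpha_j+m_j}(\beta)$ and $a_A'=\frac12\delta_{\alpha_j-m_j}(\beta)$.

For fixed $a-a'\in\Z$, the distribution $u^{a-1}\bar u^{a'-1}$ on $\C$ is meromorphic in $a$. Its poles occur only where both $a$ and $a'$ lie in $-\N_0$, as one sees from Taylor's formula in polar coordinates. Our hypotheses exclude this at $t=0$. Hence the density extends to a meromorphic family of distributions $T_t$, regular at $0$, and $Z(0)=\la T_0,1\ra$. If the original integral converges absolutely, dominated convergence as $t\downarrow0$ identifies it with $Z(0)$.

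A Weyl scaling multiplies $T_t$ by \eqref{eq:weyl} and by $e^{-2th}$ with $h$ smooth. The second factor disappears at $t=0$. The diffeomorphism and spin rules hold for every $t$.
\end{proof}

\section{Correlation functions on the Riemann sphere}\label{sec:sphere}
For a pair $\ba=(a|a')$ write $z^\ba=|z|^{a+a'}e^{\ii(a-a')\arg z}$ and $\lfloor\ba\rfloor=\frac12\operatorname{Re}(a+a')$. The reflection formula gives
\begin{equation}\label{eq:reflect}
1/l(1-\ba)=l(\ba^*)=(-1)^\ba\,l(\ba).
\end{equation}
Let $D(x)=\prod_{a<b}(x_a-x_b)$ and $D(x,y)=\prod_{a,b}(x_a-y_b)$. Let $\nu_k$ be Lebesgue measure on $\C^k$ divided by $\pi^kk!$. With
$$\ba_i=\theta_i+\bp_1(e_i),\qquad\bb_i=\theta_i+\bp_2(e_i),\qquad\theta_i=\gamma^2|e_i|^2/4,$$
we have $\ba_i-1=\frac\gamma2(\la\alpha_1+m_1,e_i\ra\,|\,\la\alpha_1-m_1,e_i\ra)$, and similarly for $\bb_i-1$. Define
\begin{equation}\label{eq:DF}
\begin{aligned}
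\J_\bs=\int_{\C^N}&\prod_{i,a}(x_a^{(i)})^{\ba_i-1}(1-x_a^{(i)})^{\bb_i-1}\prod_i|D(x^{(i)})|^{\gamma^2|e_i|^2}\\
&\times\prod_{i<k}|D(x^{(i)},x^{(k)})|^{\gamma^2\la e_i,e_k\ra}\prod_i\d\nu_{s_i}(x^{(i)}).
\end{aligned}
\end{equation}
The structure constant is the three-point function at $(0,1,\infty)$, with tangent vectors pointing along the positively oriented real axis. As in \cite{GKR,Yao}, the continuous metric $g_0$ is reached from smooth metrics by \eqref{eq:weyl}. Its curvature is a uniform measure on the unit circle.

\begin{proof}[Proof of \eqref{eq:C}]
Write $|x|_+=\max(|x|,1)$. By neutrality we may use the Green function $-\log|x-y|+\log|x|_++\log|y|_+$. It has zero finite part and zero mean on the unit circle. Hence
$$W=\prod_{a<b}|y_a-y_b|^{\la q_a,q_b\ra}\prod_a|y_a|_+^{4\Delta_{(q_a,0)}},$$
where the products run over the finite points. The second product cancels the density of $\vol_{g_0}^{\otimes N}$.

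There is a single sector, $I(x)=m_1\arg(-x)+m_2\arg(1-x)$. Its renormalized energy is zero, by \cite[Lemma 7.1]{GKR} in the form given in \cite[Section 5]{Yao}.

We claim that $\K(I)=1$. By (F1) and (F2), we may move the three points to finite positions by a real M\"obius map. We may then use a conjugation-invariant metric that is Euclidean on a centred disk containing the defect graph. Each arc of the graph starts and ends in the positive real direction. It thus turns by a multiple of $2\pi$, and its counterterm gives a trivial phase. Outside the disk $I$ is odd under conjugation, so the curvature integral vanishes.

Modulo $2\pi\Lambda$, the regularized values of $I$ at $0,1,\infty$ are $0,\pi m_1,\pi m_3$. They give the sign $(-1)^{\la\alpha_2,m_1\ra+\la\alpha_3,m_3\ra}$. Each screening point contributes $(-x)^{\ba_i-1}(1-x)^{\bb_i-1}$. Replacing $-x$ by $x$ gives the further sign $(-1)^{\gamma\la\sigma,m_1\ra}$, and \eqref{eq:coulomb} becomes \eqref{eq:C}.
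\end{proof}

The last sign does not appear in the integral formula of \cite{Yao}. It equals $1$ in the case $m_1=0$ evaluated there. The next proposition completes the proof of Theorem \ref{thm:main}(iv).

\begin{proposition}\label{prop:product}
Let $\mathfrak g=\mathfrak{sl}_{r+1}$ and $\alpha_1,m_1\in\R\omega_r$. Under the hypotheses of Theorem \ref{thm:main}\textup{(iv)}, all $n_i\ge0$ and \eqref{eq:product} holds.
\end{proposition}

The proof is given in Appendix \ref{app}. By \eqref{eq:reflect}, $l(a|a')^2=(-1)^{a-a'}l(a)l(a')$. In the square of \eqref{eq:product} these signs cancel, because $m_1+m_2+m_3=0$ and $\sum_in_i=s_r$. As meromorphic functions, the square is therefore the product of the purely electric expressions at $\balpha+\m$ and $\balpha-\m$. This extends the factorization of \cite{Yao} to $m_1\neq0$.

\section{Segal's gluing axioms}\label{sec:segal}
\subsection{Generalized boundary states}
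Let $\bP_t$ be the operator on $\cH$ whose kernel is $(\sqrt2\pi)^{-r}$ times the free amplitude of the flat cylinder of length $t$, on which $\K=1$. In the sector of winding $\lambda$, this kernel is the product of $e^{rt/12-t|\lambda|^2/2}$, the heat kernel of $\T$, and the Mehler kernels of the Gaussian modes. Thus $\bP_t=e^{-t(\mathbf H_0-r/12)}$, where $\mathbf H_0$ is the Hamiltonian of the free compactified field; see \cite{XX2} for rank one. In particular, $(\bP_t)$ is a strongly continuous semigroup. For $t>0$ it consists of injective Hilbert--Schmidt operators with real symmetric kernels.

Let $\cH_-^{(b)}$ be the completion of $\cH^{\otimes b}$ for the family of norms $\|\bP_\tau^{\otimes b}u\|$, $\tau>0$. Its elements are the series in the eigenbasis of $\mathbf H_0$ whose norm grows subexponentially with the energy. We contract two factors by
$$\Tr_tu=\iint u(\cdot,\varphi,\varphi')\,\bP_t(\varphi,\varphi')\,\d\mu_0(\varphi)\d\mu_0(\varphi'),\qquad t>0.$$
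For $2\tau<t$ we have $\|\bP_\tau^{\otimes(b-2)}\Tr_tu\|\le\|\bP_{t-2\tau}\|_{\mathrm{HS}}\|\bP_\tau^{\otimes b}u\|$. Hence $\Tr_t$ extends to a continuous map $\cH_-^{(b)}\to\cH_-^{(b-2)}$. The limit $t\to0$ is the Abel sum over intermediate states.

\subsection{Amplitudes: existence and gluing}
In this subsection all electric charges satisfy $\alpha_j-Q\in\mathcal C_\gamma$.

\begin{lemma}\label{lem:amp}
Let $S$ be connected, with $b\ge0$ boundary circles, and let $U\subset S$ be a Borel set. Assume either that $\gamma^2<3/2$, or that $\gamma^2<2$ and $d_g(U,\partial S)\ge\tau>0$. Then $\A^\eps_S[U]$ converges in $\cH^{\otimes b}$ to a limit $\A_S[U]$. For $U'\subset U$ and all small $\eps$,
\begin{equation}\label{eq:cont}
\|\A^\eps_S[U]-\A^\eps_S[U']\|\le C\,\|\A^0_S(1)\|\;\vol_g(U\setminus U')^{1-1/p}.
\end{equation}
The constants $C$ and $p>1$ depend on $S$ and $U$ only through $\tau$ and the geometric bounds in Proposition \ref{prop:onsager}.
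\end{lemma}
\begin{proof}
We first show that for every Borel set $E\subset U_\eps^N$,
\begin{equation}\label{eq:E}
\Big\|\int_E\Psi^\eps_\bs\,\d\vol_g^{\otimes N}\Big\|\le\|\A^0_S(1)\|\,C^{N+1}N^{\gamma^2N/2}\,\vol_g^{\otimes N}(E)^{1-1/p}.
\end{equation}
For $b=0$ this follows from \eqref{eq:gauss}, Proposition \ref{prop:onsager} and H\"older's inequality, as in Section \ref{sec:corr}. Let $b>0$. Apply (F3), and then \eqref{eq:gauss} on the double $\hat S$ with $\K=\K_S\otimes\overline{\K_S}$. This gives
$$|\la\Psi_\bs^\eps(\bx),\Psi_\bs^\eps(\bx')\ra|\le\|\A_S^0(1)\|^2\,W_\eps .$$
The weight $W_\eps$ has $2n$ fixed and $2N$ mobile charges. On the mirror half, the charges and the background $f$ have the opposite sign, so the system is neutral.

We check \eqref{eq:stable} with $\Gamma=\partial S$. If all the charges in a ball lie in one half, Lemma \ref{lem:roots} applies. Under the second hypothesis there is no other case, once $\ell_*<\tau$. Under the first, a ball with charges in both halves meets $\Gamma$, contains no fixed point, and has $|A|\ge2$. Since $2\gamma^2<3$, we can increase $\kappa<2$ and $\eta<1$ until $\kappa\ge\gamma^2$ and $\kappa+\eta\ge2\gamma^2$. Then
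$$\Xi(A)\ge-\gamma^2|A|\ge-\kappa(|A|-1)-\eta .$$
Proposition \ref{prop:onsager} with $2N$ mobile points, and H\"older's inequality on $E\times E$, now give \eqref{eq:E}.

By the same doubling formula, $\la\Psi_\bs^\eps(\bx),\Psi_\bs^{\eps'}(\bx)\ra$ has a limit as $\eps,\eps'\to0$, locally uniformly on configurations of distinct interior points. So $\Psi^\eps_\bs$ converges locally uniformly there, in $\cH^{\otimes b}$. By \eqref{eq:E}, the complement of a large compact set contributes little, uniformly in $\eps$. Thus each term of \eqref{eq:expand} converges. The terms with a given $N$ have total norm at most $C^{N+1}N^{\gamma^2N/2}/N!$. This is summable because $\gamma^2<2$, and the convergence of $\A_S^\eps[U]$ follows.

For \eqref{eq:cont}, apply \eqref{eq:E} to $E=U_\eps^N\setminus(U'_\eps)^N$, whose volume is at most $NC^N\vol_g(U\setminus U')$, and sum over $\bs$.
\end{proof}

Let $\Sigma$ be a surface with $b$ boundary circles. In the gluing statement, $\Sigma^\#$ is the connected surface obtained by gluing an outgoing circle of $\Sigma$ to an incoming one. The surface $\Sigma$ may be connected, or a disjoint union of two surfaces, in which case amplitudes are tensor products.

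\begin{proposition}\label{prop:glue}
Let $\gamma^2<2$. Then $\A^\eps_\Sigma$ converges in $\cH_-^{(b)}$ to a limit $\A_\Sigma$, and
\begin{equation}\label{eq:glue}
\A_{\Sigma^\#}=C_r\lim_{t\to0}\Tr_t\A_\Sigma\qquad\text{in }\cH_-^{(b-2)}.
\end{equation}
If $\gamma^2<3/2$, then $\A_\Sigma^\eps\to\A_\Sigma$ in $\cH^{\otimes b}$ and
$$\A_{\Sigma^\#}=C_r\int\A_\Sigma(\cdot,\varphi,\varphi)\,\d\mu_0(\varphi),$$
where for self-gluing the integral means the partial trace.
\end{proposition}
\begin{proof}
\textbf{Step 1: Convergence.} Let $\Sigma^\tau$ be $\Sigma$ with a flat cylinder of length $\tau$ attached to each boundary circle. By (F1) and (F3), $\bP_\tau^{\otimes b}\A^\eps_\Sigma=\A^\eps_{\Sigma^\tau}[\Sigma_\eps]$. By Lemma \ref{lem:amp} and \eqref{eq:cont}, this converges to $\A_{\Sigma^\tau}[\Sigma]$ for every $\tau>0$. So $\A^\eps_\Sigma$ converges in $\cH_-^{(b)}$. For $\gamma^2<3/2$, the lemma applies to $\Sigma$ itself and gives convergence in $\cH^{\otimes b}$.

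\smallskip\noindent\textbf{Step 2: Gluing.} Fix $\tau>0$. For $t\in[0,1]$, form $S_t$ from $\Sigma$ by joining the two chosen circles with a cylinder of length $t$, and attaching cylinders of length $\tau$ to the other circles. As in Step 1,
$$C_r\,\bP_\tau^{\otimes(b-2)}\Tr_t\A_\Sigma=\A_{S_t}[\Sigma]\quad(t>0),\qquad\bP_\tau^{\otimes(b-2)}\A_{\Sigma^\#}=\A_{S_0}[\Sigma].$$
It therefore suffices to show that $t\mapsto\A_{S_t}[\Sigma]$ is continuous on $[0,1]$.

For small $\delta>0$, let $U^\delta$ be $\Sigma$ without the collars of width $2\delta$ at the two chosen circles. Let $S'$ be $S_t$ without the joining cylinder and the two adjacent collars of width $\delta$. This surface does not depend on $t$. By (F1), (F3) and Lemma \ref{lem:amp},
$$\A_{S_t}[U^\delta]=C_r\Tr_{t+2\delta}\A_{S'}[U^\delta],\qquad\A^0_{S_t}(1)=C_r\Tr_{t+2\delta}\A^0_{S'}(1).$$
Both are continuous on $[0,1]$, because $t\mapsto\bP_{t+2\delta}$ is continuous in Hilbert--Schmidt norm. In particular $\|\A^0_{S_t}(1)\|$ is bounded. The surfaces $S_t$ and their doubles satisfy uniform geometric bounds, so \eqref{eq:cont} gives
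$$\sup_{0\le t\le1}\|\A_{S_t}[\Sigma]-\A_{S_t}[U^\delta]\|\le C\delta^{1-1/p}.$$
Thus $t\mapsto\A_{S_t}[\Sigma]$ is a uniform limit of continuous functions. This proves \eqref{eq:glue}.

\smallskip\noindent\textbf{Step 3: The Hilbert space range.} Let $\gamma^2<3/2$. If $\Sigma=\Sigma_1\sqcup\Sigma_2$, both amplitudes are square integrable. By strong continuity of $\bP_t$, the limit in \eqref{eq:glue} is then $\int\A_{\Sigma_1}\A_{\Sigma_2}\d\mu_0$.

For self-gluing, cut off a collar $\mathcal Y$ at one of the two circles. By the previous case, $\A_\Sigma$ is, up to the gluing constant, the composition of the Hilbert--Schmidt operators $\A_{\Sigma\setminus\mathcal Y}$ and $\A_{\mathcal Y}$. Its partial trace is therefore defined. It equals $\lim_{t\to0}\Tr_t\A_\Sigma$, because $\bP_t\A_{\mathcal Y}\to\A_{\mathcal Y}$ in Hilbert--Schmidt norm.
\end{proof}

This proves Theorem \ref{thm:main}(iii).

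\subsection{Proof of Theorem \ref{thm:sharp}\textup{(c)}}
Let $\Sigma$ be a disk without insertions. Translating the boundary field by a constant $c$ multiplies the term $\bs$ of \eqref{eq:expand} by $e^{\ii\la\gamma\sigma-Q,c\ra}$, where $\sigma=\sum_is_ie_i$. The terms are therefore orthogonal in $\cH$.

Consider the term with a single screening charge $\gamma e_i$, where $e_i$ is long. The double of $\Sigma$ is a sphere without magnetic charges. By (F3) and \eqref{eq:gauss}, the squared norm of this term is a positive constant times $\iint W_\eps(x,x')$, with $x\in\Sigma_\eps$ and $x'$ in the mirror image of $\Sigma_\eps$. By \eqref{eq:asymp}, $W\asymp d_g(x,x')^{-2\gamma^2}$. The pairs on opposite sides of $\partial\Sigma$ at distance of order $\ell$ have volume of order $\ell^3$. Hence $\iint W=\infty$ when $2\gamma^2\ge3$, and Fatou's lemma concludes the proof.\qed

\appendix
\section{Proof of Proposition \ref{prop:product}}\label{app}
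\subsection{The duality formula}
The next identity is due to Baseilhac and Fateev \cite{BF} for scalar exponents. For pairs it appears in \cite[Section 6]{DM} and \cite[Lemma A.1]{Yao}. Since the signs matter here, we give their Fourier argument in a form that uses only absolutely convergent integrals.

\begin{lemma}\label{lem:dual}
Let $p,q\in\N_0$ and $M=p+q+1$. Let $u_1,\dots,u_M\in\C$ be distinct, and put $U(t)=\prod_j(t-u_j)$. Let $\ba_1,\dots,\ba_M$ be pairs with sum $\bA$, such that $0<\lfloor\ba_j\rfloor<1$ and $0<\lfloor\bA-q\rfloor<1$. Then
\begin{multline*}
\int|D(x)|^2\prod_{j,k}(u_j-x_k)^{\ba_j-1}\d\nu_p(x)\\
=\frac{\prod_jl(\ba_j)}{l(\bA-q)}\prod_jU'(u_j)^{\ba_j-\frac12}\int|D(y)|^2\prod_{j,k}(u_j-y_k)^{-\ba_j}\d\nu_q(y).
\end{multline*}
\end{lemma}
\begin{proof}
Both integrals converge absolutely, by the bound $|D(x)|\le\prod_k(1+|x_k|)^{p-1}$ and its analogue for $y$. In this proof, Lebesgue measure on each copy of $\C$ is divided by $\pi$, and $\hat f(\xi)=\int f(w)e^{2\ii\operatorname{Re}(\xi\cdot w)}\d w$. For a Schwartz function $\phi$ on $\C$ put $\zeta(\phi,\ba)=\int\phi(w)w^{\ba-1}\d w$. The local functional equation \cite{Tate} reads
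\begin{equation}\label{eq:tate}
\zeta(\hat\phi,\ba)=\ii^{a-a'}l(\ba)\,\zeta(\phi,1-\ba),\qquad0<\lfloor\ba\rfloor<1 .
\end{equation}

Let $P$ and $T$ range over the polynomials of degree at most $p$ and $q$, with coefficients $P_k$ and $T_k$. For every Schwartz function $f$ on $\C^{M+1}$,
\begin{equation}\label{eq:poisson}
\int f\big(-P_p,(P(u_j)/U'(u_j))_j\big)\d P=|D(u)|^2\int\hat f\big(T_q,(T(u_j))_j\big)\d T .
\end{equation}
To see this, parametrize $\C^{M+1}$ by $w_0=s-P_p$ and $w_j=P(u_j)/U'(u_j)$, where $s\in\C$ and now $\deg P\le M-1$. The real Jacobian is $|D(u)|^{-2}$. The sum $\sum_{j\ge1}w_jT(u_j)$ is the coefficient of $1/t$ in the expansion of $PT/U$ at infinity. Hence $w_0T_q+\sum_{j\ge1}w_jT(u_j)$ does not involve $P_0,\dots,P_p$, and it pairs $(s,P_{p+1},\dots,P_{p+q})$ with $(T_q,\dots,T_0)$ through a unitriangular matrix. Fourier inversion gives \eqref{eq:poisson}.

Take $f(w)=\phi_0(w_0)\prod_{j\ge1}\phi_j(t_jw_j)$, multiply \eqref{eq:poisson} by $\prod_jt_j^{-\ba_j}$, and integrate over the $t_j\in\C$. This gives
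\begin{multline*}
\prod_j\zeta(\phi_j,1-\ba_j)\int\phi_0(-P_p)\prod_j\Big(\frac{P(u_j)}{U'(u_j)}\Big)^{\ba_j-1}\d P\\
=|D(u)|^2\prod_j\zeta(\hat\phi_j,\ba_j)\int\hat\phi_0(T_q)\prod_jT(u_j)^{-\ba_j}\d T .
\end{multline*}
Write $P=c\prod_k(t-x_k)$, so that $\d P=|c|^{2p}|D(x)|^2\d c\,\d\nu_p(x)$, and do the same for $T$. The integrals over the leading coefficients are $(-1)^{\bA}\zeta(\phi_0,\bA-q)$ and $\zeta(\hat\phi_0,1-\bA+q)$. All the integrals converge absolutely, which justifies the use of Fubini's theorem.

Choose the $\phi_j$ so that the zeta integrals on the left do not vanish, and apply \eqref{eq:tate}. The powers of $\ii$ cancel. The lemma follows from \eqref{eq:reflect} and $|D(u)|^2=\prod_j|U'(u_j)|$.
\end{proof}

\subsection{Evaluation of the integral}
Here $\theta_i=\theta$ for all $i$, and $\ba_i=1$ for $i<r$. Write $\ba=\ba_r$ and $\J_\bs=\J_\bs(\ba;\bb_1,\dots,\bb_r)$, and put
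$$\bc_{ik}=\bb_i+\dots+\bb_k-(k-i)\theta=\theta+\bp_2(e_{ik}).$$

\smallskip\noindent\textbf{Step 1: The screening numbers.}
For $i\le k<r$ we have $\la\alpha_1,e_{ik}\ra=0$ and $\la\sigma,e_{ik}\ra=n_i-n_{k+1}$. By \eqref{eq:neutral} and the definition of $\mathcal C_\gamma$,
$$\gamma(n_i-n_{k+1})=-\la\alpha_2-Q,e_{ik}\ra-\la\alpha_3-Q,e_{ik}\ra<2\gamma .$$
Thus
\begin{equation}\label{eq:ni}
n_i\le n_{k+1}+1\qquad(i\le k<r).
\end{equation}
If some $n_k$ were negative, all earlier $n_i$ would be at most zero, and $s_k$ would be negative. Hence all $n_k\ge0$.

\smallskip\noindent\textbf{Step 2: The recursion.}
Fix $\bs$ and the integer differences in the pairs $\ba,\bb_i$, and otherwise regard $\theta,\ba,\bb_i$ as free complex parameters. We compute first, and justify the computation in Step 3. If $s_1=0$, the integral has rank $r-1$, so suppose $s_1\ge1$.

Lemma \ref{lem:dual} with $q=0$ introduces a row $y^{(1)}$ of $s_1-1$ variables:
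$$|D(x^{(1)})|^{4\theta-2}=\frac{l(s_1\theta)}{l(\theta)^{s_1}}\int|D(y^{(1)})|^2\,|D(y^{(1)},x^{(1)})|^{2\theta-2}\d\nu_{s_1-1}(y^{(1)}).$$
We now integrate out $x^{(1)},\dots,x^{(r)}$ in turn. For $k<r$, the factors containing $x^{(k)}$ at its turn are
$$|D(x^{(k)})|^2\prod_a(1-x^{(k)}_a)^{\bc_{1k}-1}\;|D(y^{(k)},x^{(k)})|^{2\theta-2}\,|D(x^{(k+1)},x^{(k)})|^{-2\theta}.$$
Apply the lemma with the points $1$, $y^{(k)}$, $x^{(k+1)}$, the exponents $\bc_{1k}$, $\theta$, $1-\theta$, and $q=s_{k+1}-1$. The result is
\begin{multline*}
\frac{l(\bc_{1k})\,l(\theta)^{s_k-1-s_{k+1}}}{l(1+\bc_{1k}-(n_{k+1}+1)\theta)}\;\frac{|D(y^{(k)})|^{4\theta-2}}{|D(x^{(k+1)})|^{4\theta-2}}\prod_a(1-y_a^{(k)})^{\bc_{1k}+\theta-1}\prod_a(1-x_a^{(k+1)})^{\bc_{1k}-\theta}\\
\times\int\frac{|D(y^{(k+1)})|^2\,|D(y^{(k+1)},x^{(k+1)})|^{2\theta-2}}{|D(y^{(k)},y^{(k+1)})|^{2\theta}}\prod_a(1-y_a^{(k+1)})^{-\bc_{1k}}\,\d\nu_q(y^{(k+1)}).
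\end{multline*}
No sign appears, since the only non-scalar exponent sits at the point $1$, and $U'(1)$ is the product of the factors $1-u_j$ over the other points. As $\bc_{1k}-\theta+\bb_{k+1}=\bc_{1,k+1}$, the row $x^{(k+1)}$ now has the required form.

For $k=r$, use the points $0$, $1$, $y^{(r)}$, the exponents $\ba$, $\bc_{1r}$, $\theta$, and $q=0$. The sign $(-1)^{s_r\ba}$ from the factors $(0-x^{(r)}_a)^{\ba-1}$ cancels the one from $U'(0)=(-1)^{s_r}\prod_ay_a^{(r)}$. The result is
$$\frac{l(\ba)\,l(\bc_{1r})\,l(\theta)^{s_r-1}}{l(\ba+\bc_{1r}+(s_r-1)\theta)}\,|D(y^{(r)})|^{4\theta-2}\prod_a(y_a^{(r)})^{\ba+\theta-1}(1-y_a^{(r)})^{\bc_{1r}+\theta-1}.$$
Collecting the factors, with $\mathbf 1=(1,\dots,1)$, we find
\begin{multline*}
\J_\bs(\ba;\bb_1,\dots,\bb_r)=\frac{l(\theta)^{-r}\,l(s_1\theta)\,l(\ba)\prod_{k=1}^rl(\bc_{1k})}{l(\ba+\bc_{1r}+(s_r-1)\theta)\prod_{k=1}^{r-1}l(1+\bc_{1k}-(n_{k+1}+1)\theta)}\\
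\times\J_{\bs-\mathbf 1}(\ba+\theta;\bb_1+\theta,\bb_2,\dots,\bb_r).
\end{multline*}
Apply this $n_1$ times, then $n_2$ times in rank $r-1$, and so on. Since $\sum_i(r-i+1)n_i=N$, we obtain
\begin{multline}\label{eq:iterated}
\J_\bs=\frac{\prod_{j=0}^{s_r-1}l(\ba+j\theta)}{l(\theta)^N}\\
\times\prod_{i=1}^r\prod_{j=0}^{n_i-1}\frac{l((j+1)\theta)\prod_{k=i}^rl(\bc_{ik}+j\theta)}{l(\ba+\bc_{ir}+(s_r+j-1)\theta)\prod_{k=i}^{r-1}l(1+\bc_{ik}+(j-n_{k+1}-1)\theta)} .
\end{multline}

\smallskip\noindent\textbf{Step 3: Convergence and continuation.}
The hypotheses of Lemma \ref{lem:dual} hold at every application provided that each argument of $l$ in \eqref{eq:iterated} has $\lfloor\cdot\rfloor\in(0,1)$. These conditions define an open set of parameters, and this set is not empty. Indeed, take $\theta>0$ small, $\lfloor\ba\rfloor=\theta$ and $\lfloor\bb_i\rfloor=(1-\frac1{2r})\theta$. Then $0<\lfloor\bc_{ik}\rfloor<\theta$. The only condition that does not follow from the smallness of $\theta$ is
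$$\lfloor\bc_{ik}\rfloor+j\theta<(n_{k+1}+1)\theta\qquad(j\le n_i-1),$$
and it follows from \eqref{eq:ni}.

For real scalar exponents in this set all the integrands are positive. Tonelli's theorem then justifies Step 2 and shows that every intermediate multiple integral is finite. These integrals dominate the ones with general exponents having the same $\lfloor\cdot\rfloor$. So Fubini's theorem justifies Step 2 on the whole open set.

By H\"older's inequality, the set of parameters for which $\J_\bs$ converges absolutely is convex. The integral is holomorphic in the interior of this set, so \eqref{eq:iterated} holds there as an identity of meromorphic functions. The Toda parameters belong to the set, by Theorem \ref{thm:main}(i). Along a segment joining them to an interior point, the modulus of the integrand is bounded by the sum of its moduli at the two ends. By dominated convergence, $\J_\bs$ at the Toda parameters is the limit of \eqref{eq:iterated} along such a segment.

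\smallskip\noindent\textbf{Step 4: Conclusion.}
The relations \eqref{eq:neutral} and $m_1+m_2+m_3=0$ give
$$(\bp_2+\bp_3)(e_{ik})=(n_{k+1}-n_i)\theta\quad(k<r),\qquad(\bp_2+\bp_3)(e_{ir})=1-\ba-(n_i+s_r)\theta .$$
Hence, for every $k=i,\dots,r$, the corresponding denominator in the second line of \eqref{eq:iterated} equals $l(1-\bp_3(e_{ik})-(n_i-j)\theta)$. By \eqref{eq:reflect}, its inverse is $l(\bp_3^*(e_{ik})+(n_i-j)\theta)$. Reindexing turns \eqref{eq:iterated} into \eqref{eq:product}.

Because $\alpha_j-Q\in\mathcal C_\gamma$, all arguments of $l$ in \eqref{eq:product} have $\lfloor\cdot\rfloor>0$, and $l$ has no pole there. Moreover $l(\theta)\ne0$ unless $\theta\in\N$. That case arises only for $r=1$, where each ratio $l(j\theta)/l(\theta)$ is understood as its finite limit. The limit in Step 3 is therefore the value of \eqref{eq:product}.\qed

\end{document}
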